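\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\title{Poisson statistics and complete localization of lattice bosons at arbitrary filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact diagonalization of small systems indicates that strong disorder turns the chaotic spectrum
of the Bose-Hubbard ring into a regular one. We prove that this regular regime exists for $N$ atoms
on $L$ sites at arbitrary filling, and that it is reached at a disorder strength growing only as a
power of $N+L$. The spacings of the {\it full} spectrum then become Poissonian as $L\to\infty$, every
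level curvature is exponentially smaller than the smallest spacing, and every Fock state stays frozen
for all times. No occupation cutoff and no hypothesis on level statistics is used. Power-law growth in
both $N$ and $L$ is also necessary for all eigenstates to be close to Fock states.
\end{abstract}

\maketitle

Quantum-gas microscopes and superconducting circuits now realize chains of interacting bosons in
programmable potentials. They resolve the evolution of single Fock states \cite{Lukin} and, for a few
particles, individual energy levels \cite{Roushan}. Whether disorder suppresses chaos in such a chain
can thus be tested both in time and in energy. Since the Hilbert space grows exponentially,
however, small samples say little about how much disorder a larger one needs.

For the disordered Bose-Hubbard ring, Buonsante and Wimberger \cite{BW} found numerically, with
$N\le4$ atoms on $L\le20$ sites, that increasing disorder takes the full spectrum from Wigner-Dyson to
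Poisson statistics. At the same time the level curvatures collapse and the atoms become pinned. They
left the scaling with $N$ and $L$ open. Later simulations at finite filling showed that the crossover
depends on the energy \cite{Sierant} and drifts with the size \cite{Chen}, and there are
heuristic arguments that rare, dense and mobile regions eventually destroy localization
\cite{bubbles}.

Here we prove all three signatures of the regular regime, with no restriction on the filling. The
required disorder is {\it polynomial} in $N$ and $L$. Elementary perturbation theory, which compares
the hopping with the many-body level spacing, would require exponentially large disorder at fixed filling.

We use the Hamiltonian of \cite{BW} for $N\ge1$ bosons on a ring of $L\ge3$ sites,
\begin{equation}
\begin{split}
H=\sum_{x=1}^{L}\big[&U\,n_x(n_x-1)+\epsilon_x n_x\\
&-J\big(e^{i\theta}a_x^\dag a_{x+1}+e^{-i\theta}a_{x+1}^\dag a_x\big)\big],
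\end{split}
\label{eq:H}
\end{equation}
with $n_x=a_x^\dag a_x$ and $J>0$. The $\epsilon_x$ are independent and uniform in
$[-\epsilon/2,\epsilon/2]$, and nothing else is random. We set $q=N+L$. The number of Fock states
$\ket n$ is $\cN=\binom{N+L-1}{N}\le q^L$.

As in \cite{BW}, spectra are unfolded by their local mean spacing. Fix $K\ge2$ and a continuous
function $f$ on the simplex $\{s\in[0,\infty)^K:\sum_is_i=K\}$. For an ordered list of levels $E_j$,
let $S_f$ be the average over $j$ of
\begin{equation}
f\left(K\,\frac{(E_{j+1}-E_j,\ldots,E_{j+K}-E_{j+K-1})}{E_{j+K}-E_j}\right),
\label{eq:Sf}
\end{equation}
omitting windows of zero length. For a Poisson process the argument of $f$ is uniform on the simplex.
The Poisson value of $S_f$ is therefore the uniform average $\bar f$.

Rigorous results for bosons include localization at a fixed particle number \cite{AW} and very slow
transport at high density \cite{Bols}. For spin-$1/2$ chains, localization at fixed strong disorder
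follows from an unproved assumption of limited level attraction \cite{Imbrie,DHH,Borgnia}, which can
be dispensed with for special distributions of weak bonds \cite{Borgnia}. Closest to our work is
Ref.~\cite{DGHP}. It shows that a spin-$1/2$ chain with small coupling $\gamma$ has a quasilocal
diagonalization with probability at least $\exp(-\gamma^cL)$, which is close to one for polynomially
small $\gamma$. These theorems do not apply to \eqref{eq:H}, where one random variable controls a site
with $N+1$ states and the hopping amplitudes grow with $N$. Poisson statistics is known for classical
random energies \cite{REM} and for the quantum sun model \cite{DH}, whose couplings decay
exponentially along the system. We know of no such theorem for the Bose-Hubbard chain.

{\bf Theorem.} {\it There is an absolute constant $C_0$ such that, with
\begin{equation}
\eta=(N+L)^{C_0}J/\epsilon ,
\end{equation}
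the following holds.

(a) Let $L\to\infty$, with $N\ge2$ and all other parameters depending arbitrarily on $L$, subject to
$\eta\le1$ and $|U|N^2\le\epsilon$. Then, for the full spectrum of $H$ and all $K$ and $f$,
$S_f\to\bar f$ in probability.

(b) Let $\eta\le1$, and let $U$ be arbitrary. With probability at least $1-1/q$, the eigenpairs
$(E_n,\psi_n)$ can be labeled by the Fock states so that, for all real $\theta$ and all $n\neq n'$,
\begin{gather}
|E_n-E_{n'}|\ge\epsilon\,q^{-4L},\label{eq:gap}\\
|d^2E_n/d\theta^2|\le\epsilon\,q^{-5L}\eta^{L/10},\label{eq:curv}\\
\big\|\psi_n-\ket n\big\|\le\eta/q.\label{eq:vec}
\end{gather}

(c) For any $\epsilon$, $U$ and real $\theta$, the probability that every Fock state lies within
distance $1/10$ of a normalized eigenvector is at most $\exp[-2JN(L-1)/\epsilon]$.}

Part (a) concerns a single typical sample, and it includes the case $U=J$ studied in \cite{BW}. It
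gives the cumulative spacing distribution $1-(1-s/K)^{K-1}$, which tends to $1-e^{-s}$ for wide
unfolding windows. For $K=2$ it gives the mean gap ratio $2\ln2-1$ \cite{OH}. By (b), the ratio of the
largest curvature to the smallest spacing, an upper bound on the Thouless conductance, is at most
$q^{-L}\eta^{L/10}$. By (b) and (c), the disorder at which all eigenstates become close to Fock states
lies between a multiple of $JNL$ and $J(N+L)^{C_0}$.

We first bring $H$ to diagonal form up to an error far below the level spacing, and then deduce the
spectral and dynamical statements. Write $u_x=\epsilon_x/\epsilon$ and $\lambda=J/\epsilon$. The
letter $C$ denotes absolute constants.

{\bf Proposition.} {\it Let $\eta\le1$, $\rho=\eta q^{-100}$ and $P=\lfloor L/10\rfloor$. There is an
event $\Omega$, independent of $\theta$ and of probability at least $1-q^{-2}$, on which
\begin{equation}
Q(H/\epsilon)Q^{-1}=D+R,\qquad\|R\|\le4\rho^{P+1},
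\label{eq:nf}
\end{equation}
for all complex $\theta$ with $|{\rm Im}\,\theta|\le1$. For real $\theta$, $Q$ is unitary and
$\|Q-1\|\le2\rho$. The operator $D$ is real, diagonal and independent of $\theta$, with entries
\begin{equation}
D(n)=u\cdot n+\frac U\epsilon\sum_xn_x(n_x-1)+d_n(u).
\label{eq:D}
\end{equation}
For $u,u'\in\Omega$ one has $|d_n(u)|\le2\rho$ and $|d_n(u)-d_n(u')|\le2\rho\|u-u'\|_\infty$.}

The proof uses successive rotations, as in \cite{Imbrie,DGHP}, but ordered by spatial extent, as in
\cite{FP}. From \cite{Imbrie,DGHP} we also take the idea of estimating many denominators jointly, with
one disorder variable for each. The selection rule \eqref{eq:active} and the telescoping
\eqref{eq:tele} below have counterparts in \cite{DGHP}. The new ingredient is a lemma on trees, which
controls the denominators for all occupation patterns at once, at a cost of $q^{C}$ per hop.

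We work with all patterns $n\in\{0,\ldots,N\}^L$. Their span contains the $N$-atom sector as an
invariant subspace, so no physical state is lost. A {\it hop} is one of the $2L$ hopping operators in
$H/\epsilon$, and has norm at most $3\lambda N$. A {\it term} $t$ of order $p$ is a nested commutator
of $p$ hops, in which some subexpressions are divided by energy differences as specified below. We
view it as a binary tree whose leaves are hops, and identify each vertex with its subtree.

A term maps $\ket n$ to a multiple of $\ket{n+k(t)}$, where $k(t)$ is the sum of the shifts of its
hops. It is diagonal if $k(t)=0$. Its amplitude will depend only on the $n_x$ and $u_x$ in the set
$I(t)$ of sites touched by its hops. Consequently $[t,t']=0$ unless
\begin{equation}
\supp k(t)\cap I(t')\neq\emptyset\ \ \text{or}\ \ \supp k(t')\cap I(t)\neq\emptyset .
\label{eq:active}
\end{equation}
We omit all commutators violating \eqref{eq:active}. Then $I(t)$ is an arc of $|t|\le p+1$ sites.
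Terms of order at most $P$ are {\it retained}, and the others go into $R$. If $P=0$, we take $Q=1$.
Otherwise only orders up to $4P$ will occur, so that $|t|\le L/2$, and left and right are well defined
within each term.

The construction has stages $\ell=2,\ldots,P+1$. Before stage $\ell$, all retained terms with
$|t|<\ell$ are diagonal. Let $D_\ell$ be their sum plus the on-site energies, and let $D_{\ell,B}$ be
the part of this sum supported in an arc $B$. A {\it denominator of level $\ell$} is a difference
\begin{equation}
\delta_{\ell,B}(n,n')=D_{\ell,B}(n')-D_{\ell,B}(n),
\end{equation}
where $n\neq n'$ agree outside $B$.

Stage $\ell$ consists of steps $p=1,\ldots,P$. In step $p$, write the current Hamiltonian as
$D_\ell+V+H'+R$. Here $V$ collects the off-diagonal terms of order $p$ with $|t|=\ell$, and $H'$ the
other retained terms outside $D_\ell$. Define the off-diagonal operator $A$ by
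$\bra{n'}A\ket n=\bra{n'}V\ket n/[D_\ell(n')-D_\ell(n)]$. Then $[A,D_\ell]=-V$, and
\begin{multline}
e^A(D_\ell+V+H')e^{-A}=D_\ell+H'\\
+\sum_{m\ge1}{\rm ad}_A^m\Big(\frac{H'}{m!}+\frac{mV}{(m+1)!}\Big).
\label{eq:step}
\end{multline}

To express $A$ through terms, take $t$ in $V$ with $I(t)=[\alpha,\beta]$. Its denominator in $A$ is
$\delta_{\ell,B}$ with $B=[\alpha-\ell+2,\beta+\ell-2]$. If an arc $B\supset I(t)$ is enlarged by one
site to $B'$, then, with divisions acting on matrix elements,
\begin{equation}
\frac t{\delta_{\ell,B'}}-\frac t{\delta_{\ell,B}}
=-\sum_d\frac{[d,t]}{\delta_{\ell,B}\,\delta_{\ell,B'}},
\label{eq:tele}
\end{equation}
where $d$ runs over the diagonal terms in $D_{\ell,B'}$ that touch the new site. We first telescope in
the right end of $B$, starting from $\beta$. In each resulting piece we then telescope in the left
end of its one or two denominators, starting from the left end of the numerator.

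This writes $A$ as a sum of pieces with numerator $t$, $[d,t]$ or $[d',[d,t]]$ and at most three
denominators. All their arcs $B$ lie within the arc of the numerator, as required of a term. The pieces
have order at most $3P$ and at most $3\ell$ sites. The root of such a piece is called a {\it marked}
vertex of level $\ell$. It has $k\neq0$.

We insert the pieces into \eqref{eq:step}. As soon as a nested commutator exceeds the order $P$, we
move it, with all its further commutators, into $R$. Its order is then at most $4P$. Every new retained
term has at least $\ell$ sites and order larger than $p$. Hence no completed step has to be repeated,
and $D_\ell$ does not change. After the last stage, the retained part is a diagonal operator $D$.

Four properties follow by induction over the steps.

(i) A diagonal term has equally many hops to the left and to the right. Thus diagonal terms and
denominators do not depend on $\theta$.

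(ii) For real $\theta$, the list of retained terms is closed under taking adjoints, which preserves
arcs and orders. Thus the denominators are real and $A$ is anti-Hermitian.

(iii) All numerical coefficients have modulus at most one. A term is specified by its tree, its hops,
and the role, level and arcs attached to each vertex. Thus at most $q^{Cp}$ terms of order $p$ occur in
the whole construction.

(iv) Let $h$ be a marked vertex of a term. Its sibling, and every off-diagonal sibling of one of its
ancestors, has at least $|h|/3$ sites. Indeed, if $h$ has level $\ell$, the only subtrees with fewer
than $\ell$ sites that are attached later are the diagonal terms $d,d'$.

We now specify the nonresonant samples. A {\it history} of weight $W\le L$ consists of an arc $I$ with
$|I|\le\min(W,L/2)$, subarcs $I_1,\ldots,I_m$ with $\sum_j|I_j|=W$, and patterns $n^0,\ldots,n^m$ on $I$
such that $n^j=n^{j-1}$ outside $I_j$. Its denominators are the $\delta_{\ell,B}(n^i,n^j)$ with
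$B\subset I$. The left (right) {\it pivot} of a denominator is the leftmost (rightmost) site where its
two patterns differ. A family of denominators of one history is {\it free} if its left pivots are
distinct, or if its right pivots are distinct.

There are at most $q^{CW}$ free families of weight $W$. This is because the history is fixed by at most
$2W$ occupation numbers and $W+1$ arcs, and the family has at most $W$ members. Set
$r(\delta)=\max(0,-\log_q|\delta|)$. Let $\Omega_1$ be the whole sample space, and let $\Omega_\ell$ be
the subset of $\Omega_{\ell-1}$ on which
\begin{equation}
\sum_{\delta\in\mathcal F}r(\delta)\le C_1W
\label{eq:nr}
\end{equation}
for every $W$ and every free family $\mathcal F$ of weight $W$ with levels at most $\ell$. The constant
$C_1$ is fixed below. Stage $\ell$ is well defined on $\Omega_\ell$.

Expanding the commutators of a term of order $p$ gives $2^{p-1}$ ordered products. When one of them
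acts on a Fock state with nonzero result, every denominator takes a definite value. For a marked vertex
$h$, let $r(h)$ be the largest $r(\delta)$ among its denominators. A history with $m=1$ gives
\begin{equation}
r(h)\le C_1|h| .
\label{eq:single}
\end{equation}
On a balanced tree these bounds add up to order $p\ln p$, which is too much for polynomial disorder.
The following lemma gives a linear bound.

{\bf Lemma.} {\it On $\Omega_\ell$, consider a term of order $p$ with levels at most $\ell$. For each of
its ordered products and each initial Fock state, $\sum_hr(h)\le384\,C_1p$.}

{\it Proof.} Fix a vertex $g$ and consider only its subtree. A vertex $t$ is {\it exposed} if $I(t)$
has a {\it private} site, that is, one touched by no hop of $g$ outside $t$. Otherwise $t$ is
{\it covered}. The root $g$ is exposed, and so is every ancestor of an exposed vertex. The {\it cut} of
$g$ consists of the maximal covered vertices and the exposed leaves. Let $W=W(g)$ be the sum of $|Y|$
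over the vertices $Y$ in the cut, so that $|g|\le W\le2p\le L$.

The elements of the cut act one after another in the ordered product. They define a history of weight
$W$, which contains the denominators of all exposed marked vertices. We claim that
\begin{equation}
\sum_{h\ \rm exposed,\ marked}r(h)\le64\,C_1W(g).
\label{eq:skeleton}
\end{equation}

By \eqref{eq:single}, the vertex $g$ contributes at most $C_1W$. If $h$ has a covered sibling $Y$, then
$Y$ is in the cut, and $r(h)\le3C_1|Y|$ by (iv). Such $h$ contribute at most $3C_1W$.

Each remaining $h$ has an exposed sibling. Neither of the two arcs contains the other, so one of them
begins and ends further to the right. Let $\cR$ be the set of those $h$ which are the right member of
their pair, and let $x(h)=\min\supp k(h)$ be the left pivot. It suffices to show that $\cR$ contributes
at most $30C_1W$, since the mirror argument with right pivots treats the left members. We use two
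observations.

First, three exposed vertices, none an ancestor of another, have no common site. Indeed, of three
intervals with a common point, one lies in the union of the other two.

Second, call an ascending path $t_0,\ldots,t_m$ of exposed vertices {\it quiet} if the sibling of each
of $t_0,\ldots,t_{m-1}$ is exposed or diagonal. Then a quiet path contains at most two vertices
$h\in\cR$ with $x(h)\ge\min I(t_0)$.

To see this, suppose there are three, $h_1,h_2,h_3$ in ascending order, and let $h_1',h_2'$ be the
siblings of the first two. A private site $z$ of $h_1'$ lies to the left of $I(h_1)\supset I(t_0)$. The
arc of $h_2'$ begins to the left of $I(h_2)\ni z$ and avoids $z$, so it lies entirely to the left of
$z$. In particular it misses $\supp k(h_2)$. By \eqref{eq:active}, there is a site
$y\in I(h_2')\cap I(h_2)$ with $k_y(h_2')\neq0$, while $k_y(h_2)=0$. Every further sibling attached
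below $h_3$ has $k_y=0$, either because it is diagonal or by the first observation. Hence
$k_y(h_3)\neq0$ and $x(h_3)\le y<z<\min I(t_0)$, a contradiction.

For $h\in\cR$, let $h^+$ be its lowest proper ancestor in $\cR$ with the same left pivot, if there is
one. By the first observation, the map $h\mapsto h^+$ is at most two-to-one, and for each pivot at most
two vertices have no $h^+$. So for each pivot at most six vertices have no $h^{++}$. These vertices
split into six free families and contribute at most $6C_1W$ by \eqref{eq:nr}.

If $h^{++}$ exists, the path from $h$ to $h^{++}$ is not quiet, by the second observation. Let $Y$ be
the highest covered off-diagonal sibling attached along it. Then $Y$ is in the cut, and
$r(h)\le3C_1|Y|$ by (iv). The path from the parent of $Y$ to $h^{++}$ is quiet, and the arc of that
parent contains $x(h^{++})=x(h)$. For given $Y$, the second observation leaves at most two choices of
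$h^{++}$, hence at most eight of $h$. These $h$ contribute at most $24C_1W$, which proves
\eqref{eq:skeleton}.

Now apply \eqref{eq:skeleton} to the root $g_0$ of the term, then to each of its maximal covered
vertices as a new root, and so on. Every vertex is exposed for exactly one of these roots $g$. The sum
of $W(g)-|g|$ over the roots telescopes to $2p-|g_0|$. Every site of a covered element of a cut belongs
to at least two elements of that cut. The covered elements of the cut of $g$ therefore have total
length at most $2[W(g)-|g|]$. It follows that
$\sum_gW(g)\le|g_0|+3(2p-|g_0|)\le6p$. \eop

{\it Proof of the Proposition.} Let ${\rm Lip}(t)$ be the Lipschitz constant of $t$ on $\Omega_\ell$
with respect to $\max_{x\in I(t)}|u_x-u_x'|$. We show by induction on $\ell$ that the terms with levels
at most $\ell$ satisfy
\begin{equation}
\sum_{t\ \text{of order}\ p}\big[\|t\|+{\rm Lip}(t)\big]\le\rho^p\quad\text{on }\Omega_\ell .
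\label{eq:terms}
\end{equation}
Denominators of level at most $\ell$ involve only terms with lower levels. By the induction hypothesis,
their Lipschitz constants are at most $q^2$. For $\ell=1$ there are no denominators.

An ordered product has at most $6p$ denominators. By the Lemma, the product of any subset of them has
modulus at least $q^{-C_2p}$, where $C_2=1152\,C_1$. Its amplitude is thus at most
$(3\lambda N)^pq^{C_2p}$. Changing $u$ to $u'$ in one denominator at a time bounds its Lipschitz
constant by $6pq^2(3\lambda N)^pq^{2C_2p}$. By (iii), the sum in \eqref{eq:terms} is at most
$(q^{C_3}\lambda)^p$, with $C_3$ depending only on $C_1$. The choice $C_0=C_3+100$ gives
\eqref{eq:terms}.

Next we estimate $\PP(\Omega_{\ell-1}\setminus\Omega_\ell)$. Take a free family
$\delta_1,\ldots,\delta_m$ with shifts $k^i$ and, say, distinct left pivots $x_i$. Freeze the $u_x$ at
all other sites, and put $G_i=\delta_i/k^i_{x_i}$. On the pivot coordinates use the norm
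$\|z\|_*=\max_iq^{2x_i}|z_i|$. The vector $k^i$ vanishes to the left of $x_i$. A diagonal term of order
$p$ contributes to $\delta_i$ only if it meets $\supp k^i$, and then all its sites are $\ge x_i-p$. So
on $\Omega_{\ell-1}$ the map $G$ differs from the identity by a map with Lipschitz constant at most
\begin{equation}
\frac N{q^2-1}+2\sum_{p\ge1}(q^2\rho)^p\le\frac12
\end{equation}
in this norm. Hence $G$ is injective, and its inverse is $2$-Lipschitz and enlarges volumes by at most
$2^m$. The distribution of $G$ on $\Omega_{\ell-1}$ therefore has density at most $2^m$, and the same
argument applies to every subfamily. Since $q^{r(\delta_i)/2}\le1+|G_i|^{-1/2}\mathbf 1_{|G_i|\le1}$,
we get
\begin{equation}
\EE\Big[\mathbf 1_{\Omega_{\ell-1}}\prod_iq^{r(\delta_i)/2}\Big]\le(1+2\cdot4)^m\le9^W .
\end{equation}
Markov's inequality and the count of free families give
\begin{equation}
\PP(\Omega_{\ell-1}\setminus\Omega_\ell)\le\sum_{W\ge1}\big(9q^{C-C_1/2}\big)^W\le q^{-3}
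\end{equation}
for a large absolute constant $C_1$. This choice does not involve $C_0$. Thus $\Omega=\Omega_{P+1}$ has
probability at least $1-q^{-2}$.

Let $Q$ be the product of all the $e^A$. By \eqref{eq:terms}, $\sum\|A\|\le2\rho$, which gives the bound
on $Q-1$. A term moved into $R$ contributes, including its further commutators and the later
conjugations, at most $e^{2\sum\|A\|}\le2$ times its norm. Summing \eqref{eq:terms} over $p>P$ gives
\eqref{eq:nf}. Summing over the diagonal terms gives the bounds on $d_n$. \eop

We turn to the spacing statistics. The idea is to shake the disorder so slightly that its law hardly
changes, while each level moves past many neighbors. That large independent displacements produce a
Poisson process is classical \cite{Dobrushin}. Here there are only $L$ random variables for $\cN$
levels, but it will be enough that neighboring levels move with small pairwise correlations.

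We need a two-level estimate. For $k=n-n'\neq0$, with Euclidean norm $|k|$, and $s>0$,
\begin{equation}
\PP\big(\Omega,\ |D(n)-D(n')|\le s\big)\le\min\big(4s,\ 34s/|k|\big).
\label{eq:two}
\end{equation}
Indeed, choose $y$ with $k_y\neq0$. By \eqref{eq:D}, the event meets each line parallel to the $u_y$
axis in a set of length at most $4s/|k_y|$. This gives the first bound. Hyperplane sections of the unit
cube have volume at most $\sqrt2$ \cite{Ball}, so $k\cdot u$ has density at most $\sqrt2/|k|$. This
gives the second bound for $s\ge1$. For $s<1$, all lines meeting the event lie in one slab
$|k\cdot u-{\rm const}|\le3|k_y|$, whose probability is at most $6\sqrt2|k_y|/|k|$. Multiplying by
$4s/|k_y|$ proves \eqref{eq:two}.

{\it Proof of (a).} Let $\nu=N/L$ and $\tilde n_x=n_x-\nu$. For a uniformly chosen Fock state, the mean
of $\prod_xn_x!/(n_x-j_x)!$ equals $\prod_xj_x!$ times $\prod_{i=0}^{j-1}(N-i)/(L+i)$, where
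$j=\sum_xj_x$. Consequently $|\tilde n|^2$ has mean
\begin{equation}
w^2=L\nu(1+\nu)\frac{L-1}{L+1}\ge1
\end{equation}
and variance at most $L(24\nu^4+24\nu^3+4\nu^2)=O(w^4/L)$. All but a fraction $O(1/L)$ of the states are
therefore {\it typical}, meaning $w/2\le|\tilde n|\le2w$.

Call two typical states {\it related} if $|\tilde n\cdot\tilde n'|>L^{-1/8}w^2$. By permutation
symmetry, the mean of $(\tilde n\cdot\tilde n')^2$ over all $n'$ is $|\tilde n|^2w^2/(L-1)$. So each
typical state is related to $O(L^{-3/4}\cN)$ states. For large $L$ it is related to itself, and
unrelated states obey $|n-n'|\ge w/2$. Moreover, for each typical $n$,
\begin{equation}
\frac1\cN\sum_{n'\neq n\ \rm related}\frac w{|n-n'|}=O(L^{-1/4}).
\label{eq:rel}
\end{equation}
To see this, note that $\|n-n'\|_\infty>\nu/6$ implies $|n-n'|\ge(1+\nu)/7\ge w/(7\sqrt L)$. Such states
contribute $O(L^{1/2-3/4})$. Closer states exist only if $\nu\ge6$. At most $2L(3j)^{L-2}$ of them have
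$\|n-n'\|_\infty=j$, and $\cN\ge\nu^{L-1}$. Summing over $j\le\nu/6$ gives $O(L^{3/2}2^{-L})$.

Put $\Delta=w/\cN$ and $b=\ln L$. Call a typical $n$ {\it good} at $u\in\Omega$ if:
\begin{itemize}
\item $|D(n)-\nu\sum_xu_x|\le bw$;
\item no other typical level is within $\Delta/b$ of $D(n)$;
\item at most $b^4$ typical levels are within $b^3\Delta$ of $D(n)$, and none of them, other than
$n$, is related to $n$.
\end{itemize}
The expected fraction of states that are not good is $O(1/b)$. For the first condition this follows from
Chebyshev's inequality, since $|U|N^2\le\epsilon$ makes the difference equal to $u\cdot\tilde n+O(1)$.
For the other two it follows from \eqref{eq:two}, \eqref{eq:rel} and Markov's inequality.

Let $u'=u+\sigma\xi$, where $\sigma=b^2/\cN$ and $\xi$ is an independent standard Gaussian vector. The
laws of $u$ and $u'$ differ in total variation by at most $L\sigma$, which tends to zero because
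$\cN\ge L^2/2$. It is therefore enough to prove (a) for $H(u')$. With probability tending to one, $u$
and $u'$ lie in $\Omega$, $\|\xi\|_\infty\le L$, and all but $o(\cN)$ states are good at both. By the
Proposition and Weyl's inequality, the eigenvalues of $H(u')/\epsilon$ are then, up to a common shift,
\begin{equation}
D(n;u)+\sigma\,\xi\cdot\tilde n+o(\Delta/b),
\label{eq:shake}
\end{equation}
uniformly in $n$. Deleting $o(\cN)$ levels changes $S_f$ by $o(1)$, since each deletion affects $O(K)$
windows. Moving all levels by a vanishing fraction of the smallest spacing also changes it by $o(1)$,
since $f$ is uniformly continuous. The levels that are good at $u'$ are $\Delta/b$ apart. We may thus
drop the error in \eqref{eq:shake} and use the list of states that are good at $u$.

Condition on $u$ and measure energies in units of $\sigma w=b^2\Delta$. The list becomes
$y_n=e_n+Z_n$, where the $e_n$ are fixed and lie in an interval of length $2\cN/b$. The
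$Z_n=\xi\cdot\tilde n/w$ are jointly Gaussian, with standard deviations in $[1/2,2]$. For unrelated
states their covariance is at most $L^{-1/8}$ in modulus.

Fix large constants $M$ and $T$, and divide the axis into unit cells. For a cell $c$, let $\Gamma_c$ be
the set of $n$ with $e_n$ within distance $M$ of $c$. For large $L$ it has at most $b^4$ elements, and
they are mutually unrelated. Keep a point $y_n\in c$ only if $n\in\Gamma_c$. This loses an expected
fraction $O(e^{-M^2/8})$ of the points. The kept points in $c$ have intensity
$\Lambda_c=\sum_{n\in\Gamma_c}p_n$, where $p_n$ is the density of $y_n$. On $c$ we have $p_n\le1$ and
$|p_n'/p_n|\le4(M+1)$.

Discard the cells with $\int_c\Lambda_c<\sqrt b$. Divide the others into consecutive bins of integrated
intensity $T$, and discard the leftover piece in each. Only $O(\cN/b)$ cells have
$\Gamma_c\neq\emptyset$, so the expected additional loss is $o(\cN)$. In the remaining cells
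$\Lambda_c\to\infty$ uniformly. The bins thus shrink to zero length, and $\Lambda_c$ is constant on each
up to a factor $1+o(1)$.

For any fixed number $j$ of mutually unrelated states, the joint density of the $Z_n$ at arguments
bounded by $M+1$ is $1+o(1)$ times the product of the marginals. Sum this over distinct indices in
$\Gamma_c$. In the product of $j$ factors $\Lambda_c$, repeated indices carry a fraction
$O(1/\min_c\Lambda_c)=o(1)$ of the weight. Hence the $j$-point correlation function of a bin, rescaled
to unit length, tends uniformly to $T^j$. By the method of moments, the points in the bin converge to
a Poisson process of rate $T$, and all moments of their number converge.

The same argument shows that two bins become independent if no state in the set $\Gamma_c$ of one is
related to a state in that of the other. For a given bin, this fails for only
$O(Mb^8L^{-3/4}\cN)=o(\cN)$ bins. All these limits are uniform in the bins.

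Now sum \eqref{eq:Sf} over the windows of kept points that lie within a single bin. By the above, this
sum has variance $o(\cN^2)$, and each bin contributes $\bar f\,[T+O(K)]+o(1)$ to its mean. It differs
from the sum over all windows of the list by $O(K\|f\|_\infty)$ per bin and per lost point. Therefore
\begin{equation}
\limsup_{L\to\infty}\EE_\xi|S_f-\bar f|\le CK\|f\|_\infty\big(e^{-M^2/8}+1/T\big).
\end{equation}
Letting $M,T\to\infty$ proves (a). \eop

The response to the Peierls phase is controlled by $R$ alone, because $D$ does not depend on $\theta$.

{\it Proof of (b).} Apply the first bound in \eqref{eq:two}, with $s=q^{-3L}$, to all pairs. With
probability at least $1-q^{-2}-2q^{-L}\ge1-1/q$, the event $\Omega$ occurs and all $D(n)$ are more than
$s$ apart. We have $\|R\|\le r_0=4\eta^{P+1}q^{-10L}$. So each disc of radius $r_0$ about a $D(n)$
contains exactly one eigenvalue $E_n/\epsilon$, for all $|{\rm Im}\,\theta|\le1$. This gives
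\eqref{eq:gap}. The eigenvalue is simple and hence analytic in $\theta$, and Cauchy's estimate gives
$|d^2E_n/d\theta^2|\le2\epsilon r_0$, which implies \eqref{eq:curv}. For real $\theta$, the corresponding
eigenvector of $D+R$, with a suitable phase, is within $4r_0/s$ of $\ket n$. Together with
$\|Q-1\|\le2\rho$ this gives \eqref{eq:vec}. \eop

Equation \eqref{eq:vec} also determines the evolution of every initial Fock state, such as the box state
of \cite{BW}. For all times $\tau$,
\begin{equation}
\big\|e^{-iH\tau}\ket n-e^{-iE_n\tau}\ket n\big\|\le2\eta/q .
\end{equation}
The population of each well thus never departs from its initial value by more than
$N(2\eta/q)^2\le4\eta^2/q$. It remains to show that such eigenstates require disorder of order at
least $JNL$.

{\it Proof of (c).} Fix a bond $(x,x+1)$. Let $n$ have $j=\lceil N/2\rceil$ atoms at $x$, $j-1$ at
$x+1$, and the remaining atom, if any, at a third site. Let $n'$ arise from $n$ by one hop from $x$ to
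$x+1$. The two states have the same interaction energy, so $H_{nn}-H_{n'n'}=\epsilon_x-\epsilon_{x+1}$.
The kinetic operator has norm at most $2JN$, and $|H_{n'n}|=Jj\ge JN/2$.

Suppose $H\psi=E\psi$ and $\|\psi-\ket n\|\le1/10$. The $n$ component of the eigenvalue equation gives
$|E-H_{nn}|\le2JN/9$. The $n'$ component gives $|E-H_{n'n'}|/10\ge JN/2-JN/5$. Hence
$|\epsilon_x-\epsilon_{x+1}|\ge2JN$, which has probability at most $e^{-4JN/\epsilon}$. These events are
independent for $\lfloor L/2\rfloor$ disjoint bonds. \eop

In summary, the regular regime observed for a few atoms in \cite{BW} exists in arbitrarily large
Bose-Hubbard rings at every filling, once the disorder exceeds a fixed power of $N+L$. Poisson spacings,
a vanishing Thouless conductance and permanent pinning all follow from the normal form \eqref{eq:nf}.
Our exponent $C_0$ is large and not optimized, so the theorem does not locate the crossover in small
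rings. The lower bound (c) concerns eigenvectors, and Poisson statistics may well set in at weaker
disorder. The sharp threshold, and a proof of Wigner-Dyson statistics on the chaotic side, remain open.

\end{document}
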